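# The Noncommutative Superstring Worldsheet at Finite θ

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the superstring on a Moyal worldsheet with boundary without expanding in the noncommutativity parameter $\theta$. The action proposed by Kamani is completed by boundary terms, after which one supersymmetry holds off shell for every $\theta$. Its unrestricted variation gives one reflection matrix for bosons and fermions, which we find in closed form. For the closed superstring this matrix determines the boundary state, and the constraint on the background fields found at first order disappears. For the open superstring it determines the frequency-dependent noncommutativity of spacetime and the normal modes. Finally, we show that no choice of these background fields restores scale invariance, and that $\theta$ does not act as an ultraviolet cut-off: the density of high-frequency modes is doubled.

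## 1 Introduction

A constant $B$-field makes the worldvolume of a D-brane noncommutative [1, 2]. One may also ask what happens when the worldsheet itself is noncommutative. Kamani [3] wrote the superstring action with a Moyal product and added two couplings, $C_{\mu\nu}$ and $S_{\mu\nu}$, which vanish on an ordinary worldsheet. To first order in $\theta$ he obtained a boundary state and an open string noncommutativity parameter, both governed by $B'=B+\frac i2\theta C$. His fermionic boundary conditions were inferred from modified supersymmetry transformations, and their consistency required $[B',S^2]=0$.

The case $B=C=S=0$ was considered to all orders in [4], with the ordinary Neumann condition. Irisawa [5] deformed the bosonic boundary state at finite $\theta$ by inserting a star product into its exponent, without deriving it from an action. Other aspects of noncommutative worldsheets are studied in [6]. To our knowledge, the boundary problem of the model of [3] has not been solved beyond first order.

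Here we solve it at finite $\theta$. The main result is the reflection matrix (18)-(19). It is unitary on a timelike boundary, it is common to bosons and fermions, and it needs no commutation condition on $B$, $C$ and $S$. The boundary state, the open string parameters and the spectrum all follow from it.

Three known ideas are used. First, a Moyal product displaces a Fourier mode in proportion to its momentum [7]. This was applied to walls in [8], where the kinetic term extends over the whole plane and the wall is a potential. In our problem the kinetic term itself ends at the boundary. Second, a star commutator is a total derivative involving the $*'$ product [9]; boundary terms of this kind also appear in [10]. Third, suitable boundary terms make an action supersymmetric without boundary conditions [11].

Throughout, the boundary conditions are obtained by varying all fields freely. At finite $\theta$ this is part of the definition of the model, and we compare it with the treatment of [4] below.

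Section 2 puts the ordinary superstring in a convenient form. Section 3 gives the noncommutative action and its solution. Sections 4 and 5 treat the closed and the open superstring. Section 6 examines the role of $\theta$ at high frequency.

## 2 The ordinary worldsheet

Spacetime is flat. The background fields are constant and have only spatial components. The multiplet of $X^0$ then decouples and obeys the equations of a brane direction with no background. We write the $d=9$ spatial fields as column vectors.

Let $P$ project on the brane directions and let $\bar P=1-P$. Transverse coordinates are measured from the brane, and $B=PBP$ is real and antisymmetric. A dot denotes $\partial_\tau$, a prime on a function of $\sigma$ denotes $\partial_\sigma$, and $\partial_\pm=\frac12(\partial_\tau\pm\partial_\sigma)$. We first take the boundary at constant $\sigma$, and define

$$\chi=\frac{\psi_1+\psi_2}{\sqrt2},\qquad \lambda=\frac{\psi_2-\psi_1}{\sqrt2}.\tag{1}$$

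With an auxiliary field $Z$, the action is $\frac1{4\pi\alpha'}\int d^2\sigma\,\mathcal L_0$, where

$$\begin{aligned}\mathcal L_0={}&\dot X\cdot\dot X+i\chi\cdot\dot\chi+Z\cdot Z+i\lambda\cdot\dot\lambda-2(Z\cdot X'+i\lambda\cdot\chi')\\&+\partial_\sigma\big[X\cdot B\dot X-i\chi\cdot B\chi+2Z\cdot\bar PX+2i\lambda\cdot\bar P\chi\big].\end{aligned}\tag{2}$$

The equation of $Z$ is $Z=X'$. Up to total derivatives, (2) then becomes the usual Lagrangian

$$\dot X^2-X'^2-2\dot X\cdot BX'+2i\psi_1\cdot\partial_+\psi_1+2i\psi_2\cdot\partial_-\psi_2 .$$

The total derivatives are of the kind discussed in [11]. With them, free variation gives all the D-brane conditions: $PX'=B\dot X$, $P\lambda=B\chi$ and $\bar PX=\bar P\chi=0$.

The unbroken supersymmetry is

$$\delta X=i\varepsilon\chi,\qquad\delta\chi=-\varepsilon\dot X,\qquad\delta\lambda=-\varepsilon Z,\qquad\delta Z=i\varepsilon\dot\lambda .\tag{3}$$

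It closes off shell, $[\delta_1,\delta_2]=2i\varepsilon_1\varepsilon_2\partial_\tau$.

Let $\langle f,g\rangle$ be any graded symmetric bilinear functional with $\langle\dot f,g\rangle=-\langle f,\dot g\rangle$. For symmetric $m$ and antisymmetric $k$, the following expressions are invariant under (3):

$$\begin{aligned}&m_{\mu\nu}\big(\langle\dot X^\mu,\dot X^\nu\rangle+i\langle\chi^\mu,\dot\chi^\nu\rangle\big),&&m_{\mu\nu}\big(\langle Z^\mu,Z^\nu\rangle+i\langle\lambda^\mu,\dot\lambda^\nu\rangle\big),\\&k_{\mu\nu}\big(\langle X^\mu,\dot X^\nu\rangle-i\langle\chi^\mu,\chi^\nu\rangle\big),&&\langle Z^\mu,X^\nu\rangle+i\langle\lambda^\mu,\chi^\nu\rangle .\end{aligned}\tag{4}$$

Indeed, the four bosonic terms vary into

$$2i\varepsilon m_{\mu\nu}\langle\dot X^\mu,\dot\chi^\nu\rangle,\quad 2i\varepsilon m_{\mu\nu}\langle Z^\mu,\dot\lambda^\nu\rangle,\quad 2i\varepsilon k_{\mu\nu}\langle\chi^\mu,\dot X^\nu\rangle,\quad i\varepsilon\big(\langle\dot\lambda^\mu,X^\nu\rangle+\langle Z^\mu,\chi^\nu\rangle\big),$$

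and the fermionic terms vary into their negatives. The last expression in (4) remains invariant when $(X,\chi)$ is replaced by $(X',\chi')$. No integration by parts in $\sigma$ is needed.

## 3 The noncommutative worldsheet

Let $\theta>0$ and

$$f*_\theta g=f\exp\Big[\frac{i\theta}2\big(\overleftarrow\partial_\tau\overrightarrow\partial_\sigma-\overleftarrow\partial_\sigma\overrightarrow\partial_\tau\big)\Big]g .\tag{5}$$

In the variables (1), the two additional terms retained in [3] are

$$\bar{\mathcal L}=-C_{\mu\nu}X^\mu*_\theta X^\nu-S_{\mu\nu}\big(\chi^\mu*_\theta\chi^\nu-\lambda^\mu*_\theta\lambda^\nu\big).\tag{6}$$

Here $C$ is antisymmetric and $S$ is symmetric. Reality of (6) requires $C$ to be imaginary and $S$ to be real, so both are Hermitian. They may mix brane and transverse directions.

Write $f=\int\frac{d\omega}{2\pi}e^{-i\omega\tau}f_\omega(\sigma)$. Integration over $\tau$ pairs opposite frequencies, and the exponential in (5) becomes a translation:

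$$\int d\tau\,f*_\theta g=\int\frac{d\omega}{2\pi}\,(f_{-\omega}\,g_\omega)\Big(\sigma-\frac{\theta\omega}2\Big).\tag{7}$$

This sums the series (5), and it also defines the left side for modes that are only piecewise smooth. The fields live on the plane, and the Lagrangian is integrated over $\sigma\in\Gamma$, where $\Gamma=(0,\infty)$ or $(0,\pi)$.

**The supersymmetric action**

We need two graded commutative products,

$$f\circ g=\tfrac12(f*_\theta g+f*_{-\theta}g),\qquad f\diamond g=\tfrac12\int_{-1}^1dt\,f*_{t\theta}g .\tag{8}$$

The second is the $*'$ product of [9]. From (7),

$$\int d\tau\,\tfrac12(f*_\theta g-f*_{-\theta}g)=-\frac{i\theta}2\,\partial_\sigma\!\int d\tau\,f\diamond\dot g .\tag{9}$$

The terms (6) are odd in $\theta$. Under the $\tau$ integral they therefore equal

$$\frac{i\theta}2\,\partial_\sigma\big[C_{\mu\nu}X^\mu\diamond\dot X^\nu+S_{\mu\nu}(\chi^\mu\diamond\dot\chi^\nu-\lambda^\mu\diamond\dot\lambda^\nu)\big].$$

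Each term is part of an invariant in (4). Adding the missing partners gives

$$\begin{aligned}I_*=\frac1{4\pi\alpha'}\int d\tau\!\int_\Gamma d\sigma\Big\{\mathcal L_0^\circ+\frac\theta2\partial_\sigma\Big[&\,iC_{\mu\nu}\big(X^\mu\diamond\dot X^\nu-i\chi^\mu\diamond\chi^\nu\big)\\&+S_{\mu\nu}\big(\dot X^\mu\diamond\dot X^\nu+i\chi^\mu\diamond\dot\chi^\nu-Z^\mu\diamond Z^\nu-i\lambda^\mu\diamond\dot\lambda^\nu\big)\Big]\Big\},\end{aligned}\tag{10}$$

where $\mathcal L_0^\circ$ is (2) with every product replaced by $\circ$.

The worldsheet integrals of $f\circ g$, $\partial_\sigma(f\circ g)$ and $\partial_\sigma(f\diamond g)$ all have the two properties required of $\langle f,g\rangle$. Hence *the action (10) is invariant under (3), off shell and for every $\theta$.*

In the metric and $B$-field terms of the bosons, $\circ$ and $*_\theta$ give the same result. In the fermion kinetic term, $\circ$ selects the real part. Thus (10) differs from the unexpanded action of [3] only by total derivatives. For a space-filling brane with $S=0$, the bosonic actions are identical once $Z$ is eliminated. As in [3], further higher-derivative couplings are omitted.

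**The equations of motion**

Let $1_\pm(\sigma)$ be the characteristic functions of the shifted intervals $\Gamma\pm\theta\omega/2$, and put

$$w=\tfrac12(1_-+1_+),\qquad z=\tfrac12(1_--1_+).\tag{11}$$

By (7), $f\circ g$ integrates $f_{-\omega}g_\omega$ with weight $w$, and $\frac\theta2\partial_\sigma(f\diamond g)$ integrates it with weight $-z/\omega$. For $\omega\ne0$ define doublets $U=\binom uv$ by

$$U_{\rm bos}=\begin{pmatrix}-i\omega X_\omega\\-iZ_\omega\end{pmatrix},\qquad U_{\rm fer}=\begin{pmatrix}\chi_\omega\\-i\lambda_\omega\end{pmatrix}.\tag{12}$$

Substitution in (10) gives

$$I_*=\frac1{4\pi\alpha'}\int\frac{d\omega}{2\pi}\Big[\frac1\omega h_\omega(U_{\rm bos})+h_\omega(U_{\rm fer})\Big],\tag{13}$$

$$h_\omega(U)=\int d\sigma\Big\{w\Big[\omega U^\dagger U-v^\dagger u'-u'^\dagger v+\big(u^\dagger\hat Bu+v^\dagger\bar Pu+u^\dagger\bar Pv\big)'\Big]-\frac z\omega U^\dagger WU\Big\},\tag{14}$$

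where

$$\hat B=-iB,\qquad W=\begin{pmatrix}C+\omega S&0\\0&-\omega S\end{pmatrix}.$$

Bosons and fermions are governed by the same quadratic form.

After the total derivative is expanded, only $Pu$ and $\bar Pv$ are differentiated in (14). These components are continuous on the support of $w$, while $Pv$ and $\bar Pu$ may jump. Outside that support the mode does not occur in the action. Varying the four components gives

$$\begin{aligned}w\omega Pu+(wPv)'-w'\hat Bu&=\tfrac z\omega P(C+\omega S)u,&\quad w(\omega Pv-Pu')&=-zPSv,\\ w(\omega\bar Pu+\bar Pv')&=\tfrac z\omega\bar P(C+\omega S)u,& w\omega\bar Pv-(w\bar Pu)'&=-z\bar PSv .\end{aligned}\tag{15}$$

Wherever $w$ and $z$ are constant and $w\neq0$, this is

$$U'=J\Big(\omega-\frac z{w\omega}W\Big)U,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{16}$$

At a jump of $w$, the delta functions in (15) cancel if and only if $w(Pv-\hat Bu)$ and $w\bar Pu$ are continuous.

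**The reflection matrix**

Take $\Gamma=(0,\infty)$ and $a=\theta|\omega|/2$. For $\sigma>a$ we have $w=1$ and $z=0$, so the ordinary wave equations hold. In the layer $|\sigma|<a$ we have $w=\frac12$ and $z=\frac12\,\mathrm{sgn}\,\omega$. For $\sigma<-a$ both weights vanish. Each mode thus sees a boundary layer with half the string tension, and $C$ and $S$ act only inside it.

Define

$$\Lambda=\begin{pmatrix}P\\\hat B+\bar P\end{pmatrix},\qquad N=\begin{pmatrix}P+\frac12\bar P&0\\\frac12\hat B&\frac12P+\bar P\end{pmatrix},\qquad\varphi=\frac{\theta\,\omega|\omega|}2 .\tag{17}$$

The solution is built in four steps.

1. At $\sigma=-a$ the jump conditions give $Pv=\hat Bu$ and $\bar Pu=0$. Hence $U=\Lambda\xi$ for an arbitrary $d$-vector $\xi$.
2. By (16), crossing the layer multiplies $U$ by $e^{J(2\varphi-\theta W)}$.
3. At $\sigma=a$, the components $Pu$ and $\bar Pv$ are unchanged, while $Pv-\hat Bu$ and $\bar Pu$ are halved. This is multiplication by $N$.
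4. Continuing the ordinary solution from $\sigma>a$ back to $\sigma=0$ multiplies $U$ by $e^{-\varphi J}$.

From now on, fields at the boundary mean these continued bulk fields. Their values are $V(\omega)\xi$, where

$$\boxed{V(\omega)=e^{-\varphi J}\,N\,e^{J(2\varphi-\theta W)}\,\Lambda .}\tag{18}$$

The combinations $u-iv$ and $u+iv$ are the right and left movers. The exact boundary conditions on the modes of frequency $\omega$ are therefore

$$\boxed{\partial_-X=R\,\partial_+X,\qquad\psi_1=R\,\psi_2,\qquad R(\omega)=A_-A_+^{-1},\qquad A_\pm=(1,\ \pm i)\,V(\omega).}\tag{19}$$

We now show that $R$ exists and is unitary. Direct multiplication gives $\Lambda^\dagger J\Lambda=0$, $N^\dagger JN=\frac12J$ and $N\Lambda=\Lambda$. For Hermitian $M$, the matrix $e^{JM}$ preserves the form $J$. Hence $V^\dagger JV=0$, and

$$A_\pm^\dagger A_\pm=V^\dagger V\pm iV^\dagger JV=V^\dagger V .$$

The right side is positive because $V$ has rank $d$. So $A_\pm$ are invertible and

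$$R(\omega)^\dagger R(\omega)=1 .\tag{20}$$

A second identity holds even for complex $C$ and $S$. Let $K=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Antisymmetry of $B$ gives $\Lambda^TK\Lambda=0$ and $N^TKN=\frac12K$. Both exponents in (18) have the form $JM(\omega)$, with $M$ block diagonal and $M(-\omega)^T=-M(\omega)$. Since $JK=-KJ=\mathrm{diag}(1,-1)$,

$$(JM(-\omega))^TK+KJM(\omega)=0 .$$

It follows that $V(-\omega)^TKV(\omega)=0$, which is the same as $A_+(-\omega)^TA_+(\omega)=A_-(-\omega)^TA_-(\omega)$. Whenever $A_+(\pm\omega)$ are invertible, this says

$$R(-\omega)^TR(\omega)=1 .\tag{21}$$

**Limits and examples**

As $\omega\to0$ at fixed $\theta$, the second exponential in (18) tends to $\left(\begin{smallmatrix}1&0\\\theta C&1\end{smallmatrix}\right)$. Then

$$V\to\begin{pmatrix}P\\-iB'+\bar P\end{pmatrix}(1+\theta\bar PCP),\qquad B'=B+\frac{i\theta}2PCP .$$

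The last factor is invertible and cancels in $R$. Thus, for every $\theta$,

$$R_0\equiv\lim_{\omega\to0}R(\omega)=P\,\frac{1-B'}{1+B'}-\bar P .\tag{22}$$

Next let $\delta V$ be the term of first order in $\theta$ at fixed $\omega$. The identities above give $\Lambda^\dagger JN=\frac12\Lambda^\dagger J$, so the terms in $\varphi$ cancel from $\Lambda^\dagger J\,\delta V$. We obtain

$$A_-^\dagger\,\delta R\,A_+=-2i\Lambda^\dagger J\,\delta V=-i\theta\,\Lambda^\dagger W\Lambda .$$

The contribution of $C$ does not depend on $\omega$ and is already contained in $R_0$. The contribution of $S$ to $\Lambda^\dagger W\Lambda$ is $\frac\omega2(A_-^\dagger SA_++A_+^\dagger SA_-)$. Therefore

$$R(\omega)=R_0-\frac{i\theta\omega}2\,(S+R_0SR_0)+O(\theta^2).\tag{23}$$

For $C=S=0$, take an eigenvector of $\hat B$ along the brane, with eigenvalue $\beta$. With $c=\cos\varphi$ and $s=\sin\varphi$, equation (18) gives

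$$R=\frac{u_\beta-iv_\beta}{u_\beta+iv_\beta},\qquad u_\beta=c^3+\beta s-\beta^2s^2c,\qquad v_\beta=-s^3+\beta c+\beta^2sc^2 .\tag{24}$$

In particular $v_\beta/u_\beta=\beta+\varphi^2\beta(1+\beta^2)+O(\varphi^3)$. With no background fields at all,

$$R=\frac{1+i\tan^3\varphi}{1-i\tan^3\varphi}\,(P-\bar P).\tag{25}$$

**Comparison with smooth solutions**

Equation (25) differs from the undeformed Neumann condition used in [4]. To see why, keep $C=S=0$ and let $U$ be an ordinary solution continued smoothly through the layer. Then

$$\delta h_\omega=\tfrac12\sum_\pm\delta u^*(\pm a)\,(v-\beta u)(\pm a)+{\rm c.c.}\tag{26}$$

For $\beta=0$ and $u=\cos\omega\sigma$, this is proportional to $\sin\varphi\,[\delta u(a)-\delta u(-a)]$. It vanishes for variations that are even in $\sigma$, but not for general ones.

One can try to extend this restricted principle to $\beta\neq0$. Impose $v=Yu$ at $\sigma=0$, and allow only complex multiples of the solution as variations. Then (26) vanishes exactly when $Y$ is real and

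$$Y\cos2\varphi=\beta\,(\cos^2\varphi+Y^2\sin^2\varphi).\tag{27}$$

The regular root is $Y=\beta+\varphi^2\beta(1+\beta^2)+O(\varphi^4)$, which agrees with (24) through order $\theta^2$. However, (27) has no real root when $|\beta\tan2\varphi|>1$. For any $\beta\ne0$ this prescription fails in infinitely many frequency bands, whereas (19) exists at all frequencies.

For $C=S=0$ the action is even in $\theta$. The cubic term in (25) is therefore really proportional to $|\theta|^3$, and it cannot appear in a power series in $\theta$.

## 4 The closed superstring

Now let the worldsheet be $\tau>\tau_0$, with $\sigma$ of period $\pi$. In this section all directions are noncompact and, as in [3], $PS\bar P=0$. Consider the substitution

$$(\tau,\sigma)\to(\sigma,\tau-\tau_0),\qquad\psi_1\to-i\psi_1,\qquad S\to iS .\tag{28}$$

Exchanging the coordinates reverses the sign of $\theta$ in (5). Using this, one sees that (28) multiplies the kinetic terms, the $B$-term and both terms of (6) by $-1$. The supersymmetric action for the closed string is thus $-I_*$ with the substitution (28).

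The equations (15) come from varying the modes of opposite frequency, so they also hold for complex $S$. Hence (18), (19) and (21) apply. The mode $e^{2in\sigma}$ has $\omega=-2n$, and we define

$$\Phi_n=R(-2n)\big|_{S\to iS},\qquad\Phi_0=R_0,\qquad n\in\tfrac12\mathbb Z .\tag{29}$$

For $S=0$ these matrices exist for all $\theta$, by the argument leading to (20). For $S\ne0$, each $\det A_+$ is an entire function of $\theta$ that is nonzero at $\theta=0$. All the $\Phi_n$ then exist outside a countable set of values of $\theta$, which we exclude. The time direction is included by giving it the brane eigenvalue of (25).

**The boundary state**

Let $\alpha_n,b_r$ multiply $e^{-2in(\tau-\sigma)},e^{-2ir(\tau-\sigma)}$ in $\partial_-X,\psi_1$, and let $\tilde\alpha_n,\tilde b_r$ be the corresponding left-moving oscillators. The index $r$ is half-integer in the NS⊗NS sector and integer in the R⊗R sector. Equation (19) becomes

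$$\big(\alpha_n+e^{4in\tau_0}\Phi_n\tilde\alpha_{-n}\big)|B,\eta\rangle=0,\qquad\big(b_r-i\eta\,e^{4ir\tau_0}\Phi_r\tilde b_{-r}\big)|B,\eta\rangle=0,\tag{30}$$

with $\eta=1$. The state with $\eta=-1$, needed for the GSO projection, is its image under $\psi_1\to-\psi_1$.

For the $\sigma$-independent modes all products are ordinary. The fermions see only $B'$, in agreement with (29). For the bosons, the total derivative in the action acts on $2Z\cdot\bar PX-\frac{i\theta}2Z\cdot SZ$. Variation gives $PZ=0$ and $\bar PX=\frac{i\theta}2SZ$, where $Z=2\alpha'p$. For a brane at position $y$, the momentum is therefore transverse and

$$\bar P\big(x+2\alpha'\tau_0\,p-y-i\theta\alpha'Sp\big)|B,\eta\rangle=0 .\tag{31}$$

Up to normalization, the solution is

$$\begin{aligned}|B,\eta\rangle={}&\exp\Big[-\sum_{n\ge1}\frac{e^{4in\tau_0}}n\,\alpha_{-n}\cdot\Phi_n\tilde\alpha_{-n}+i\eta\sum_{r>0}e^{4ir\tau_0}\,b_{-r}\cdot\Phi_r\tilde b_{-r}\Big]\\&\times\int dp_\perp\,\exp\Big[-ip\cdot y+i\alpha'\tau_0p^2+\frac{\theta\alpha'}2\,p\cdot Sp\Big]\,|p_\perp\rangle\otimes|0,\eta\rangle .\end{aligned}\tag{32}$$

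Here $|0,\eta\rangle$ is either the NS⊗NS vacuum or the usual R⊗R zero-mode state of a brane with constant field $B'$, which solves $(b_0-i\eta\Phi_0\tilde b_0)|0,\eta\rangle=0$ [12]. The state is not normalizable, and is understood component by component in momentum and oscillator number.

To verify (32), note that $x=i\partial/\partial p$ gives (31). Acting with $\alpha_n$ and $b_r$ gives (30) for positive indices. Acting with $\tilde\alpha_n$ and $\tilde b_r$ gives (30) for negative indices, provided $\Phi_{-n}^T\Phi_n=1$. This is the identity (21). Thus *no relation among $B$, $C$ and $S$ is required.*

The state is exactly supersymmetric. In the R⊗R sector let $F_0=\sum_n\alpha_{-n}\cdot b_n$, and similarly for $\tilde F_0$. By (30) and (21),

$$\alpha_{-n}\cdot b_n|B,\eta\rangle=-i\eta\,\tilde\alpha_n\cdot\Phi_{-n}^T\Phi_n\tilde b_{-n}|B,\eta\rangle=-i\eta\,\tilde\alpha_n\cdot\tilde b_{-n}|B,\eta\rangle .$$

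Summing over $n$ gives

$$(F_0+i\eta\tilde F_0)|B,\eta\rangle=0 .\tag{33}$$

**The first order**

From (23),

$$\Phi_n=\Phi_0-n\theta\,(S+\Phi_0S\Phi_0)+O(\theta^2).\tag{34}$$

The fermionic matrices in equations (45)-(47) of [3] have the same expansion with $2n\theta$ in place of $n\theta$. They agree with (34) if the matrix in the supersymmetry ansatz of [3] is taken to be half the matrix in the action. The constraint $[B',S^2]=0$ arises there at order $\theta^2$, beyond the accuracy of the truncated action.

The bosons differ already at first order, since in [3] they do not feel $S$. Supersymmetry requires that they do. For example, the transverse condition of [3] is $(1-i\theta S\partial_\tau)(\psi_1+i\psi_2)=0$, and the transformations given there imply $\delta(\psi_1+i\psi_2)=2i\varepsilon\,\partial_\sigma X$. On an ordinary Dirichlet boundary the variation of this condition leaves the nonzero term $2\varepsilon\theta S\,\partial_\tau\partial_\sigma X$.

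## 5 The open superstring

We return to the real action (10).

**The noncommutativity of spacetime**

On the half-line, (19) fixes the reflected part of the Green function with outgoing waves. For $\omega>0$ and $\sigma_1,\sigma_2>a$, the propagator of $X$ is

$$\mathcal D_\omega(\sigma_1,\sigma_2)=\frac{\pi\alpha'}\omega\Big[e^{i\omega|\sigma_1-\sigma_2|}+R(\omega)\,e^{i\omega(\sigma_1+\sigma_2)}\Big].\tag{35}$$

We continue it to $\sigma_1=\sigma_2=0$. Following [1], its symmetric and antisymmetric parts define the open string metric and the noncommutativity parameter, through $\mathcal D_\omega=(2\pi\alpha'G^{-1}+\Theta)/\omega$ along the brane. Thus

$$G^{-1}(\omega)=\tfrac14P\,(2+R+R^T)\,P,\qquad\Theta(\omega)=\frac{\pi\alpha'}2\,P\,(R-R^T)\,P .\tag{36}$$

These quantities depend on the frequency and are in general complex. By (22), on the brane directions,

$$G^{-1}(0)=\frac1{1-B'^2},\qquad\Theta(0)=-2\pi\alpha'\,\frac1{1+B'}\,B'\,\frac1{1-B'} .\tag{37}$$

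These are the expressions obtained in [3] from the first-order action. We see that they are exact in $\theta$ at zero frequency, for any $S$ and any mixed components of $C$. At nonzero frequency they are replaced by (36).

**The spectrum**

Let $\Gamma=(0,\pi)$, with both ends on the brane and the fermions in the Ramond sector. We take $\omega>0$. By (13), bosons and fermions have the same frequencies and multiplicities. There are two regimes.

For $\theta\omega<\pi$ the layers at the two ends are disjoint. The map $\sigma\to\pi-\sigma$, $v\to-v$ preserves (14) if the signs of $B$, $C$ and $S$ are reversed. It also exchanges left and right movers. The condition at $\sigma=\pi$ is therefore $u+iv=\bar R\,(u-iv)$, with $\bar R=R(\omega;-B,-C,-S)$. Between the layers $u\mp iv\propto e^{\pm i\omega\sigma}$, so the frequencies are the roots of

$$\det\big[1-e^{2\pi i\omega}\bar R(\omega)R(\omega)\big]=0 .\tag{38}$$

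For $\theta\omega>\pi$ the intervals $\Gamma\mp\theta\omega/2$ no longer overlap. The mode then lives on two independent strings of length $\pi$, with $w=\frac12$ and $z=\pm\frac12$. At each of the four ends, $U$ lies in the range of $\Lambda$, which is the kernel of $\Lambda^\dagger J$. The frequencies are the roots of the two equations

$$\det\big[\Lambda^\dagger J\,e^{\pi J(\omega\mp W/\omega)}\Lambda\big]=0 .\tag{39}$$

For $C=S=0$, the matrix in (39) is $-\sin(\pi\omega)\,\Lambda^\dagger\Lambda$. Every integer above $\pi/\theta$ is then a frequency, with multiplicity $2d$ instead of $d$.

In the same case, write (24) as $R=e^{2i\gamma_\beta(\varphi)}$, with $\gamma_\beta$ continuous and $\gamma_\beta(0)=-\arctan\beta$. Equation (38) becomes

$$\pi\omega+\gamma_\beta(\theta\omega^2/2)+\gamma_{-\beta}(\theta\omega^2/2)=\pi n,\qquad n\in\mathbb Z .\tag{40}$$

Transverse directions obey this equation with $\beta=0$.

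The phase can be differentiated directly from (18). The real two-vector $e^{2\varphi J}\Lambda$ rotates at rate $2$ and has squared length $1+\beta^2$. The matrix $N$ halves areas, and $e^{-\varphi J}$ rotates back at rate $1$. Hence

$$\frac{d\gamma_\beta}{d\varphi}=\frac1{\rho_\beta}-1,\qquad\rho_\beta=\frac{|Ne^{2\varphi J}\Lambda|^2}{1+\beta^2}=\Big(\cos2\varphi+\frac\beta2\sin2\varphi\Big)^2+\frac14\sin^22\varphi .\tag{41}$$

If $\beta^2\le7$, then $\rho_\beta+\rho_{-\beta}\le4$, and so $\rho_\beta^{-1}+\rho_{-\beta}^{-1}\ge1$. The left side of (40) then has derivative at least $\pi-\theta\omega>0$, and each $n$ in its range gives exactly one frequency.

For any $\beta$, expanding (41) gives $\gamma_\beta+\gamma_{-\beta}=2(1+\beta^2)\varphi^3+O(\varphi^5)$. At fixed $n$ the frequencies are therefore

$$\omega_n=n-\frac{1+\beta^2}{4\pi}\,\theta^3n^6+O(\theta^5).\tag{42}$$

## 6 The role of the noncommutativity parameter

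In [3, 4] it was suggested that $\theta$ can be regarded as an ultraviolet cut-off of the worldsheet, because it introduces a scale. We can now examine this for arbitrary $B$, $C$ and $S$.

**Scale invariance**

The bulk equations do not contain $\theta$, so one might hope to tune the background fields to a scale-invariant boundary condition. This would require $R$ to be constant for $\omega>0$. We show instead that

$$R\Big(\sqrt{\omega^2+\pi/\theta}\,\Big)=-R(\omega)+O(1/\omega)\qquad(\omega\to\infty).\tag{43}$$

Put $M_-=\omega^2-\omega S-C$ and $M_+=\omega^2+\omega S$, so that $2\varphi-\theta W=\theta\,\mathrm{diag}(M_-,M_+)$. Both matrices are positive for large $\omega$. Define

$$\Omega=\big(M_+^{1/2}M_-M_+^{1/2}\big)^{1/2},\qquad E=\frac1\omega\,\mathrm{diag}\big(M_+^{1/2},\,M_+^{-1/2}\Omega\big).$$

Then $E^{-1}J\,\mathrm{diag}(M_-,M_+)\,E=\Omega J$. Since $\Omega^2=\omega^4-\omega^2(S^2+C)+O(\omega)$, we have

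$$\Omega=\omega^2-\tfrac12(S^2+C)+O(1/\omega),\qquad E=1+O(1/\omega).$$

The exponentials of two anti-Hermitian matrices differ in norm by no more than the matrices themselves. Therefore

$$e^{J(2\varphi-\theta W)}=e^{2\varphi J}\,e^{-\frac\theta2(S^2+C)J}+O(1/\omega).\tag{44}$$

The change of frequency in (43) sends $\varphi$ to $\varphi+\pi/2$. By (18) and (44) it sends $V$ to $JV+O(1/\omega)$, and hence $A_\pm$ to $\mp iA_\pm+O(1/\omega)$. Equation (44) also shows that $V^\dagger V$ is bounded below, so $A_+^{-1}$ is bounded. This proves (43). For $C=S=0$ the error term is absent.

Since $R$ is unitary, (43) excludes a constant $R$. *No choice of $B$, $C$ and $S$ restores scale invariance at $\theta\ne0$.* The change $R\to-R$ exchanges Neumann and Dirichlet conditions, and by (36) it reverses the sign of $\Theta$.

**The number of modes**

Fix $\omega_0>\max(\pi/\theta,\|C\|^{1/2})$. For $\omega\ge\omega_0$, equation (16) on the two disjoint intervals reads

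$$\big(H_0\pm W/\omega\big)U=\omega U,\qquad H_0=-J\partial_\sigma,$$

with $U$ in the range of $\Lambda$ at both ends. The operator $H_0$ is self-adjoint, because this range is a maximal null subspace of the form $J$. Its eigenvalues are the integers, each with multiplicity $d$.

For either sign, let $e_j(\omega)$ be the ordered eigenvalues of $H_0\pm W/\omega$, labelled by continuity from those of $H_0$. The perturbation $W/\omega=\mathrm{diag}(S+C/\omega,\,-S)$ is bounded and Hermitian. Hence $e_j(\omega)$ lies within $\|S\|+\|C\|/\omega_0$ of its unperturbed value, and its Lipschitz constant in $\omega$ is at most $\|C\|/\omega_0^2<1$.

It follows that $\omega-e_j(\omega)$ increases strictly to infinity. Each $j$ with $e_j(\omega_0)>\omega_0$ thus gives exactly one mode above $\omega_0$, at a bounded distance from the corresponding integer, and the other $j$ give none. Adding the two signs, the number of bosonic modes between $\omega_0$ and $\omega$ is

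$$\mathcal N(\omega)=2d\,\omega+O(1).\tag{45}$$

The fermions give the same count. An ordinary worldsheet has $d\,\omega+O(1)$ modes. In the model (10), noncommutativity therefore doubles the density of high-frequency modes.

One could impose a cut-off by hand, by keeping only the region where $w=1$. That is a different model, in which $C$ and $S$ have no effect.

## 7 Conclusions and remarks

We completed the action of [3] to one with an exact off-shell supersymmetry, and solved its boundary problem at finite $\theta$. The reflection matrix (19) gives the boundary state (32), the open string parameters (36), and the spectrum (38)-(39). The combination $B'$ of [3] is exact at zero frequency, the constraint $[B',S^2]=0$ is not needed, and the bosons must also couple to $S$. At high frequency the reflection matrix keeps changing sign and the density of modes doubles.

These results concern the freely varied action (10). We have not shown that its supersymmetric completion is unique. The $|\theta|^3$ terms and the doubling depend on varying the fields freely in the boundary layer, as explained in section 3.

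The model is not conformal, so the frequencies are worldsheet energies and do not define the mass spectrum of a critical string. It is also nonlocal in time, like other theories with time-space noncommutativity [13]. We solved the open and closed channels separately and do not claim a duality between them. For this reason the normalization of (32) is left undetermined.
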